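\documentclass{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\wid}{wd}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Speed of convergence of generalized Pascal triangles]{Speed of convergence of the Pascal triangle for binomial coefficients of words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Leroy, Rigo and Stipulanti showed that the normalized blocks $U_n$ of the Pascal triangle of binary words modulo $2$ converge to a compact set. We determine the Hausdorff distance from $U_n$ to this set up to a constant factor: it has order $2^{-\lambda(n)}$, where $\lambda(n)$ is explicit and oscillates between $n/2$ and $2n/3$. The same holds in every integer base. Modulo an odd prime, the exponent is governed by a Cantor set of integers, up to an error $O(\sqrt n)$ which is best possible. We also prove convergence for every composite modulus, and show that it can then be slower than any exponential.
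\end{abstract}

\maketitle

\section{Introduction}

The Sierpi\'nski gasket is the limit, for the Hausdorff distance $d_h$, of the rescaled initial blocks of Pascal triangle modulo $2$; see \cite{vonH}. The block with $2^n$ rows is within $O(2^{-n})$ of the gasket. In this paper, we look for the corresponding estimate when integers are replaced with words.

Fix a base $b\ge2$ and the alphabet $A=\{0,\ldots,b-1\}$. For $u,v\in A^*$, the \emph{binomial coefficient} $\binom uv$ counts the occurrences of $v$ as a subsequence of $u$. For instance, $\binom{11010}{10}=5$. Indexing rows and columns by the base-$b$ expansions of the integers, one obtains the generalized Pascal triangle of Leroy, Rigo and Stipulanti \cite{LRS}. Given integers $1\le r<m$, color in black the entries congruent to $r$ modulo $m$ and rescale the first $b^n$ rows and columns. This gives a compact set $U_n\subset[0,1]^2$.

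The main theorem of \cite{LRS} states that $(U_n)_{n\ge0}$ converges, when $b=m=2$, to a set $\mathcal L$ described by means of segments. An extension to prime moduli is sketched there. Stipulanti \cite{Sti} extended the theorem, again for prime moduli, to Parry--Bertrand numeration systems, which include the integer bases. These theorems give no speed of convergence, and we know of no earlier estimate of $d_h(U_n,\mathcal L)$.

How well does $U_n$ approximate its limit? For a prime $p$, set
$$J_p:=\left\{j\ge1 \;\Big|\; p\nmid\binom{2j-1}{j}\right\}\quad\text{and}\quad\lambda_p(n):=\max_{j\in J_p}\ \min(2j,n-j).$$
In the setting of \cite{LRS}, our answer (Theorem~\ref{thm:main}) is that, up to constant factors,
$$d_h(U_n,\mathcal L)\asymp2^{-\lambda_2(n)}=2^{-\min(2^{k+1},\,n-2^k)}\quad\text{for }2^{k+1}\le n\le2^{k+2}.$$
For every base, every prime modulus $p$ and every non-zero residue, we prove that
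$$\lambda_p(n)-O(1)\le-\log_b d_h(U_n,\mathcal L)\le\lambda_p(n)+O(\sqrt n).$$
One might expect a bounded error for all $p$, as for $p=2$. This is false: for every odd prime, both error terms are attained along subsequences. Composite moduli behave differently (Theorem~\ref{thm:composite}). The sequence still converges, but for $m=12$ and $r=1$, say, the distance is at least $b^{-O(\sqrt n)}$.

\begin{remark}
Two ideas are borrowed. Appending a long block of zeroes to a pair of words (Lemma~\ref{lem:pad}) comes from \cite{LRS,Sti}. Lemma~\ref{lem:mason} is a bound of the type occurring in Han's theorem on syzygy gaps, and we prove it by the Mason--Stothers argument, following the approach of Monsky \cite{Mon}. That lemma deals with a single run of equal letters. Our main task is to pass from one run to arbitrary words.
\end{remark}

The plan is as follows. Section~\ref{sec:2} gathers identities on binomial coefficients. In Section~\ref{sec:3}, we define $U_n$ and $\mathcal L$ and reduce the problem to a question on words. Section~\ref{sec:4} studies the combinatorial condition $(\dagger)$ that delays the appearance of black squares. The main theorem is proved in Section~\ref{sec:5}, and Section~\ref{sec:6} treats arbitrary moduli.

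\section{Basic facts on binomial coefficients}\label{sec:2}

We write $\varepsilon$ for the empty word, $|u|_a$ for the number of letters $a$ in $u$, and $\omega(m)$ for the number of distinct prime factors of $m$. A \emph{run} is a maximal block of equal letters. Powers of $p$ include $1$. Implied constants may depend on $b$ and $m$.

We use two classical facts \cite[Chap.~6]{Lot}. First, if $|w|=|z|$, then
\begin{equation}\label{eq:prod}
\binom{uw}{vz}=\sum_{z=z'z''}\binom{u}{vz'}\binom{w}{z''}.
\end{equation}
The second one is a consequence of the infiltration formula.

\begin{lemma}\label{lem:infil}
For all words $y,y'$, the function $x\mapsto\binom xy\binom x{y'}$ is an integer linear combination of the functions $x\mapsto\binom xz$ with $|z|\le|y|+|y'|$.
\end{lemma}

Let $x$ be a word that does not start with $0$. Then $\binom{0^Nx}{0^{N-k}x}=\binom Nk$. So \eqref{eq:prod} gives
\begin{equation}\label{eq:zero}
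\binom{u0^Nx}{v0^Nx}=\sum_{k\ge0}\binom u{v0^k}\binom Nk
\end{equation}
whenever $N\ge|u|-|v|$, and also whenever $\binom u{vz}=0$ for all $z\notin0^*$.

\begin{lemma}\label{lem:pad}
For each $k\ge0$, there is an integer $P_k>k$ such that $P_k=O((k+1)^{\omega(m)})$ and $m\mid\binom{P_k}i$ for $1\le i\le k$. If $|u|-|v|=k$ and $z\in0^{P_k}1^*$, then $\binom{uz}{vz}\equiv\binom uv\bmod m$.
\end{lemma}

\begin{proof}
Take $P_k=m\prod_{p\mid m}q_p$, where $q_p$ is the least power of the prime $p$ exceeding $k$. Use $i\binom Pi=P\binom{P-1}{i-1}$ and \eqref{eq:zero}.
\end{proof}

All our lower bounds on $d_h$ use the following words. Let $N\ge s\ge1$, $g_0\ge1$ and $g_1,\ldots,g_{s-1}\ge0$, and set
\begin{equation}\label{eq:words}
u=1^{g_0}0\,1^{g_1}0\cdots1^{g_{s-1}}0\,0^{N-s},\qquad v=10^s.
\end{equation}
The word $u$ has $N$ zeroes, and no $1$ follows the $s$th of them. Hence
\begin{equation}\label{eq:values}
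\binom u{v0^k}=\sum_ig_i\binom{N-i}{s+k}\qquad\text{and}\qquad\binom u{vz}=0\ \text{ for }z\notin0^*.
\end{equation}

The next lemma shows that, modulo a prime, one non-zero coefficient produces all residues.

\begin{lemma}\label{lem:flex}
Let $p$ be a prime and $N\ge p^2+p$. Assume that $p\nmid\binom u{vy}$ for some $y$ with $1\le|y|<N$. Then $\binom{uw}{vz}$ takes every value modulo $p$ as $w,z$ range over $A^N$.
\end{lemma}

\begin{proof}
Choose such a $y$ of maximal length and let $a$ be its last letter. Let $|w|=|yx|=N$ and assume that $ax$ is not a subsequence of $w$. By \eqref{eq:prod} and the choice of $y$,
$$\binom{uw}{vyx}\equiv\binom u{vy}\binom wx+\binom u{vyx}\bmod p.$$
It is thus enough to find one $x$ for which $\binom wx$ takes all values modulo $p$ on such words $w$.

If $|y|\ge p$, take a letter $a'\ne a$ and let $l=N-|y|-1$. Set $x=a^la'$ and $w=a^l(a')^ia^{N-l-i}$ with $0\le i<p$. Then $\binom w{ax}=0$ and $\binom wx=i$.

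If $|y|<p$, then $N-|y|>p^2$. So we may choose $x$ not starting with $a$ and having a run of each length $i=1,\ldots,p$. Lengthen a run of length $i$ by one letter to get $x'$. Set $w=x'(a')^{|y|-1}$, where $a'$ is not the last letter of $x$. Then $\binom w{ax}=\binom{x'}{ax}=0$ and $\binom wx=\binom{x'}x=i+1$.
\end{proof}

\section{Graphical representation}\label{sec:3}

\subsection{Definition of the sets $U_n$ and $\mathcal L$}

Let $L_n$ be the set of words of length at most $n$ that do not start with $0$, and let $\val$ denote the value in base $b$.

\begin{definition}
For $u,v\in L_n$, the square of \emph{level} $n$ associated with $(u,v)$ is
$$Q_n(u,v):=\xi_n(u,v)+[0,b^{-n}]^2,\quad\text{with \emph{corner}}\quad\xi_n(u,v):=b^{-n}(\val(v),\val(u)).$$
It is \emph{black} if $\binom uv\equiv r\bmod m$. We let $U_n$ be the union of the black squares of level $n$, and $\mathcal L$ be the closure of the set of corners of black squares of all levels.
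\end{definition}

We will prove that $U_n$ tends to $\mathcal L$, so this set is the limit considered in \cite{LRS}. If $u,v\ne\varepsilon$ and $n\ge\ell$, the squares of level $n$ contained in $Q_\ell(u,v)$ are the squares $Q_n(uw,vz)$ with $|w|=|z|=n-\ell$.

\begin{lemma}\label{lem:reduc}
Let $\ell\ge0$ and $n\ge\ell+m$. Assume that every square $Q_\ell(u,v)$ with $u,v\ne\varepsilon$ that contains a black square also contains a black square of level $n$. Then $d_h(U_n,\mathcal L)\le\sqrt2\,b^{-\ell}$.
\end{lemma}

\begin{proof}
Every point of $U_n$ is within $\sqrt2\,b^{-n}$ of a corner belonging to $\mathcal L$. Conversely, let $\xi=\xi_{n'}(U,V)$ be the corner of a black square. We show that $\xi$ lies in a square of level $\ell$ containing a black square of level $n$.

If the abscissa of $\xi$ is less than $b^{-\ell}$, then $\xi\in Q_\ell(u,\varepsilon)$ for some $u$. Choose $w\in A^{n-\ell}$ with $|uw|_1\equiv r\bmod m$. After removing the leading zeroes of $uw$, if any, $Q_n(uw,1)$ is a black square contained in $Q_\ell(u,\varepsilon)$.

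Otherwise $|U|\ge|V|\ge1$. By Lemma~\ref{lem:pad}, we can append blocks of zeroes to $U$ and $V$ and raise the level, keeping the same corner and color. So we may assume $n'\ge\ell$. Then $|V|>n'-\ell$, so $Q_{n'}(U,V)$ lies in a square $Q_\ell(u,v)$ with $u,v\ne\varepsilon$, and the assumption applies.
\end{proof}

\subsection{The sequence $(\lambda_p(n))_{n\ge3}$}

By Legendre's formula, the exponent of $p$ in $\binom{2j-1}j$ is the number of powers $q$ of $p$ such that $(j\bmod q)+((j-1)\bmod q)\ge q$. Therefore
\begin{equation}\label{eq:J}
j\in J_p\iff(j\bmod q)\le q/2\ \text{ for every power $q$ of $p$}.
\end{equation}
So $J_2$ is the set of powers of $2$. For odd $p$, the set $J_p$ consists of the positive integers whose base-$p$ digits are all less than $p/2$.

\begin{lemma}\label{lem:lambda}
For each $n\ge3$, there are a power $q$ of $p$ and an integer $t\ge1$, with $t=1$ if $p=2$, such that
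$$q(2t-1)\le\lambda_p(n)+1\quad\text{and}\quad n-qt\le\lambda_p(n).$$
Moreover $(n-1)/2\le\lambda_p(n)\le2n/3$.
\end{lemma}

\begin{proof}
Write the least element of $J_p$ exceeding $n/3$ as $qt$, where $q$ is a power of $p$ and $p\nmid t$. It gives $\lambda_p(n)\ge n-qt$. The integer $j=q(t-1)+\lfloor q/2\rfloor$ is a smaller element of $J_p$. Hence $j\le n/3$ and $\lambda_p(n)\ge2j\ge q(2t-1)-1$. Adding the two bounds gives $2\lambda_p(n)\ge n-1$. Finally, $\min(2j',n-j')\le2n/3$ for every $j'$.
\end{proof}

\section{The $(\dagger)$ condition}\label{sec:4}

In this section, $p$ is a prime and polynomials have coefficients in $\mathbb F_p$.

\begin{definition}
Let $j\ge1$. A pair of words $(u,v)$ with $v\ne\varepsilon$ satisfies $(\dagger)_j$ if $p$ divides $\binom u{vz}$ for every word $z$ of length less than $j$, but not for every word $z$.
\end{definition}

\begin{example}
Let $q>1$ be a power of $p$. The pair $(0^q,0)$ satisfies $(\dagger)_{q-1}$. When $p=2$, the pair $(0^q1^q0^q,0)$ satisfies $(\dagger)_{2q-1}$. So $j$ can be much larger than $|u|/2$, even if $u$ has several long runs. We will show that this cannot happen for $j\in J_p$.
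\end{example}

For a non-zero polynomial $R$ in one variable, let $\ord R$ be the multiplicity of $1$ as a root. Let the \emph{width} $\wid R$ be the difference between its largest and smallest exponents. Both quantities are additive under products, and $\ord R\le\wid R$. We often use $(1-S)^q=1-S^q$ for powers $q$ of $p$.

\subsection{A polynomial associated with a pair of words}

Let $(u,v)$ satisfy $(\dagger)_j$. Write $v=\tilde va^s$, where $s\ge1$ and $\tilde v$ does not end with the letter $a$. For each position $i$, write $u=x_iu_iy_i$ with $|x_i|=i-1$ and $u_i\in A$. Let $c_i\in\mathbb F_p$ be the number of occurrences of $v$ ending at $i$. Thus $c_i=\binom{x_i}{\tilde va^{s-1}}$ if $u_i=a$, and $c_i=0$ otherwise. Since $\binom u{vz}=\sum_ic_i\binom{y_i}z$ in $\mathbb F_p$, some $c_i$ is non-zero.

\begin{lemma}\label{lem:orth}
For $|z|<j$, we have $\sum_ic_i\binom{x_i}z=0$ in $\mathbb F_p$.
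\end{lemma}

\begin{proof}
Consider formal series over $\mathbb F_p$ in non-commuting variables $X_d$, $d\in A$. The Magnus morphism $\mu\colon d\mapsto1+X_d$ sends a word $x$ to the series with coefficients $\binom xz$. By $(\dagger)_j$, the series $\sum c_i\mu(y_i)$ has no term of degree less than $j$. The continuous anti-homomorphism $X_d\mapsto(1+X_d)^{-1}-1$ preserves this property and maps $\mu(y)$ to $\mu(y)^{-1}$. Hence the property also holds for
$$\mu(u)\Big(\sum_ic_i\mu(y_i)^{-1}\Big)\mu(a)^{-1}=\sum_ic_i\mu(x_i).$$
This is the claim.
\end{proof}

Set $\alpha_i=|x_i|_a$, $\beta_i=|x_i|-\alpha_i$ and
$$F(S,T):=\sum_ic_iS^{\alpha_i}T^{\beta_i}=\sum_kF_k(S)T^k.$$
We call the non-zero $F_k$ the \emph{pieces} of $F$. Each piece comes from one run of letters $a$ in $u$. The exponent $\alpha_i$ increases strictly along the positions of $a$. So $F(S,1)\ne0$, and the exponents of each piece are smaller than those of the next one. Let $\alpha=\wid F(S,1)$, let $\beta$ be the difference between the largest and smallest exponents of $T$ in $F$, and let $e$ be the least value of $\ord F_k$ over the pieces. Set
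$$G(S,T):=F(S,T)/(1-S)^e=\sum_kG_k(S)T^k,$$
so that $G(1,T)\ne0$.

We have $(1+X)^{\alpha_i}(1+Y)^{\beta_i}=\sum_z\binom{x_i}zX^{|z|_a}Y^{|z|-|z|_a}$. By Lemma~\ref{lem:orth}, $F$ vanishes at $(1,1)$ with multiplicity at least $j$, and hence $G$ with multiplicity at least $j-e$. Consequently,
\begin{equation}\label{eq:basic}
\alpha\ge\ord F(S,1)\ge j,\qquad\beta\ge j-e,\qquad s+\alpha+\beta\le|v|+\alpha+\beta\le|u|.
\end{equation}
For the last inequality, note that the first position with $c_i\ne0$ is at least $|v|$, and that the last one comes $\alpha+\beta$ places later.

Along a run of $a$, we have $x_i=xa^k$ for a fixed word $x$, and
\begin{equation}\label{eq:run}
c_i=\sum_{l<s}\binom x{\tilde va^{s-1-l}}\binom kl.
\end{equation}
This is the reduction modulo $p$ of an integer-valued polynomial in $k$ of degree less than $s$.

\begin{lemma}\label{lem:mason}
If $e\ge s$, there are a power $q$ of $p$ and an integer $t\ge1$ such that $e<qt$ and $s+e\ge q(2t-1)$.
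\end{lemma}

\begin{proof}
Take a piece of order $e$. Its run has some length $N>e\ge s$. The $s$th differences of \eqref{eq:run} vanish. So, up to a power of $S$, the product of this piece with $(1-S)^s$ is $R_0+S^NR_1$, with $\deg R_0,\deg R_1<s$. This product has order $s+e$, so $R_0$ and $R_1$ are both non-zero.

Let $q$ be the largest power of $p$ such that the non-constant fraction $S^NR_1/R_0$ lies in $\mathbb F_p(S^q)$. We can write
$$R_0=H(S)\phi(S^q),\qquad S^NR_1=H(S)\psi(S^q)$$
with polynomials $H,\phi,\psi$, the last two being coprime. By maximality of $q$, the polynomial $W=\phi\psi'-\phi'\psi$ is non-zero. Set $t=1+\max(\wid\phi,\wid\psi)$ and $\kappa=\ord(\phi+\psi)$. Since $W=\phi(\phi+\psi)'-\phi'(\phi+\psi)$, we have
$$\kappa-1\le\ord W\le\wid W\le\wid\phi+\wid\psi\le2t-2.$$
Moreover $s+e=\ord H+q\kappa$ and $\wid H+q(t-1)\le s-1$. If $\kappa\le2t-2$, these relations give $s+e\le2s-2$, which is excluded. So $\kappa=2t-1$, and they give $q(2t-1)\le s+e\le s-1+qt$.
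\end{proof}

\subsection{Length of the words satisfying $(\dagger)_j$}

The next lemma is the central step. The parameter $E$ is only needed for the optimality of the error term.

\begin{lemma}\label{lem:key}
Let $(u,v)$ satisfy $(\dagger)_j$ with $|u|\le2j-1+E$, where $E\ge0$ is an integer. Then either $\alpha<j+2E$, or there are powers $q_0\le q$ of $p$ such that, with $\theta=j\bmod q$,
$$\alpha<j+q+E\quad\text{and}\quad\theta<q_0<2\theta+E.$$
\end{lemma}

\begin{proof}
From \eqref{eq:basic}, we get $\alpha-j\le e-s-1+E$. So we may assume $e-s>E$. Take $q,t$ as in Lemma~\ref{lem:mason} and set $\eta=qt-e\ge1$. The inequality $s+e\ge q(2t-1)$ reads $e-s\le q-2\eta$. Hence $\alpha<j+q+E$ and
\begin{equation}\label{eq:eta}
2\eta+E<q.
\end{equation}
Let $q_0$ be the least power of $p$ exceeding $\theta=j\bmod q$. Assume for a contradiction that
\begin{equation}\label{eq:theta}
2\theta+E\le q_0\le q.
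\end{equation}

We have $2j-1+E\ge s+\alpha\ge s+e\ge q(2t-1)$. Together with \eqref{eq:theta}, this excludes $j\le q(t-1)+\theta$. So $j=q(t+h)+\theta$ with $h\ge0$. Then $j-e=qh+\nu$, where $\nu=\theta+\eta$ satisfies $1\le\nu<q$. Since $G$ has multiplicity at least $j-e$ at $(1,1)$,
$$G(S,1)=(1-S^q)^hR(S),\qquad G(1,T)=(1-T^q)^h\tilde R(T),$$
where $R$ and $\tilde R$ are non-zero and have order at least $\nu$. Moreover,
\begin{equation}\label{eq:widths}
\wid R+\wid\tilde R\le\alpha-e+\beta-2qh\le|u|-(s+e)-2qh\le q+2\theta+E-1.
\end{equation}
The polynomials $G_k$ and $F_k$ have the same smallest exponent, while $\deg G_k=\deg F_k-e$. So in $G(S,1)=\sum G_k$, the non-zero $G_k$ appear one after the other, and exponents from two different $G_k$ differ by more than $e\ge q-\eta$.

We first show that $\wid R\ge q$. Otherwise, $G(S,1)$ is a sum of shifted scalar multiples of $R$ occupying disjoint intervals of exponents. Suppose that one of these copies meets two of the $G_k$. Then $R=R^-+R^+$ with $R^\pm\ne0$, where the smallest exponent of $R^+$ exceeds $\deg R^-$ by more than $q-\eta$. Since $\wid R<q$, the polynomial $R^++S^qR^-$ is non-zero and has width less than $\eta$. But it is congruent to $R$ modulo $(1-S)^q$, so its order is at least $\nu\ge\eta$, which is impossible. Hence each $G_k$ is a sum of whole copies of $R$, and vanishes at $1$. This contradicts $G(1,T)\ne0$.

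Now \eqref{eq:widths} and \eqref{eq:theta} give $\wid\tilde R<q_0\le q$. Thus $\theta<\ord\tilde R<q_0$, so $\ord\tilde R$ is neither $0$ nor a power of $p$. The order of a polynomial with one or two terms is $0$ or a power of $p$. So $\tilde R$ has at least three terms. Let $\tau$ be the number of terms of $(1-T)^h$. Since $\wid\tilde R<q$, the polynomial $G(1,T)$ has at least $3\tau$ terms. Therefore $F$ has at least $3\tau$ pieces.

On the other hand, $\wid\tilde R\ge\nu$. Using \eqref{eq:widths}, then \eqref{eq:eta} and \eqref{eq:theta}, we get
$$\wid R\le q+\theta+E-1-\eta<2(q-\eta).$$
The exponents of $G(S,1)$ are covered by $\tau$ intervals of length $\wid R$. Each interval contains exponents of at most two of the $G_k$. So $F$ has at most $2\tau$ pieces, a contradiction.
\end{proof}

\begin{corollary}\label{cor:gap}
If $j\in J_p$ and $(u,v)$ satisfies $(\dagger)_j$, then $|u|\ge2j$.
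\end{corollary}

\begin{proof}
Otherwise, apply Lemma~\ref{lem:key} with $E=0$. The first alternative contradicts \eqref{eq:basic}. In the second one, $j\bmod q_0=\theta>q_0/2$, which contradicts \eqref{eq:J}.
\end{proof}

\subsection{A refinement for odd primes}

For suitable $j$, we can gain a term of order $\sqrt j$.

\begin{lemma}\label{lem:odd}
Let $p$ be odd and let $\rho>1$ be a power of $p$. Set
$$q=p\rho,\qquad h=(p^2\rho-1)/2,\qquad j=hq+\rho.$$
If $(u,v)$ satisfies $(\dagger)_j$, then $|u|\ge2j+\rho$.
\end{lemma}

\begin{proof}
Assume $|u|\le2j-1+\rho$ and apply Lemma~\ref{lem:key} with $E=\rho$. Suppose that the second alternative holds, with powers $q_0\le q_1$ and $\theta=j\bmod q_1=j\bmod q_0$. If $q_1\ge q$, then $\theta\ge\rho$ and hence $q_0\ge q$. The digits of $h$ equal $(p-1)/2$, so $\theta\le(q_0-q)/2+\rho$. This gives $2\theta+\rho\le q_0$, which is excluded. So $q_1\le\rho$, and in both alternatives
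$$\alpha<j+2\rho.$$
By \eqref{eq:basic}, we can therefore write
$$C(S):=F(S,1)=(1-S^q)^hR(S),\qquad\delta:=\wid R=\alpha-hq<3\rho\le q.$$

We first show that $F$ has only one piece. As $\delta<q$, the polynomial $\sum_ic_i^2S^{\alpha_i}$ is the product of $\sum_k\binom hk^2S^{qk}$ and a polynomial of width $\delta$. At $S=1$, the first factor equals $\binom{2h}h\equiv\pm1\bmod p$. So the product has order at most $\delta$, that is,
$$\sum_ic_i^2\binom{x_i}{a^k}\ne0\quad\text{for some }k\le\delta.$$
Suppose that, on the positions where it is non-zero, $i\mapsto c_i$ is a linear combination of the functions $\binom{x_i}y$ with $|y|<\sigma$. Lemmas~\ref{lem:infil} and~\ref{lem:orth} then force
\begin{equation}\label{eq:sigma}
\sigma-1+\delta\ge j,\quad\text{or equivalently}\quad\sigma+\alpha\ge2j+1-\rho.
\end{equation}
This applies with $\sigma=|v|$. So \eqref{eq:basic} gives $\beta<2\rho$ and $e>j-2\rho$. Two pieces would yield $\alpha>2e>2j-4\rho\ge j+2\rho$. Hence there is only one.

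It follows from \eqref{eq:run} that the non-zero $c_i$ are given by one linear combination of the functions $\binom{\alpha_i}l=\binom{x_i}{a^l}$ with $l<s$. So \eqref{eq:sigma} holds with $\sigma=s$. Since $|u|_a\ge s+\alpha$, fewer than $2\rho$ letters of $u$ differ from $a$.

Let $\tilde C(S)$ be the sum, over the occurrences of $\tilde v$ in $u$, of the monomials $S^k$, where $k$ is the number of letters $a$ before the end of the occurrence. We set $\tilde C=1$ if $\tilde v=\varepsilon$. As $\tilde v$ does not end with $a$, the polynomial $\tilde C$ has at most $2\rho$ terms. An occurrence of $\tilde v$ extends in $\binom{\alpha_i-k}{s-1}$ ways to an occurrence of $v$ ending at a later position $i$ with $u_i=a$. Hence
$$(1-S)^sC\equiv S^{s-1}\tilde C\bmod S^{|u|_a}.$$
Since $\deg C<|u|_a$, the polynomial $(1-S)^sC$ has at most $2\rho$ terms of degree at most $\deg C$.

We now count these terms in another way. By \eqref{eq:sigma}, we have $s>(h-1)q$. So
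$$(1-S)^sC=S^\kappa(1-S^q)^{2h-1}\sum_ld_lS^l,\qquad d_0\ne0,$$
where $\kappa$ is the smallest exponent of $C$. The last sum has degree $s+\alpha-(2h-1)q\le q+3\rho-1<2q$. As $2h+1$ is a power of $p$, we have $(1-Z)^{2h-1}=(1-Z^{2h+1})/(1-Z)^2$. So, for $0\le k\le h$, the coefficient of $S^{\kappa+kq}$ is $(k+1)d_0+kd_q$. It cannot vanish for two consecutive values of $k$, and $\kappa+hq\le\deg C$. We obtain at least $h/2>2\rho$ terms, a contradiction.
\end{proof}

\section{Speed of convergence of $(U_n)_{n\ge0}$ to $\mathcal L$}\label{sec:5}

In this section, $m=p$ is a prime. We first bound the distance from above, then from below.

\begin{lemma}\label{lem:upper}
Let $\ell\ge0$, $j\ge1$ and $n\ge\ell+j+p^2+p$. If no pair $(u,v)$ with $|u|\le\ell$ satisfies $(\dagger)_j$, then $d_h(U_n,\mathcal L)\le\sqrt2\,b^{-\ell}$.
\end{lemma}

\begin{proof}
We check the assumption of Lemma~\ref{lem:reduc}. Let $Q_\ell(u,v)$, with $u,v\ne\varepsilon$, contain a black square.

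Suppose that $p\mid\binom u{vy}$ for all $y\ne\varepsilon$. Then \eqref{eq:prod} gives $\binom{uw}{vz}\equiv\binom uv\binom wz$ whenever $|w|=|z|$, and $\binom wz\in\{0,1\}$. So $\binom uv\equiv r$, and $Q_n(uz,vz)$ is black for every $z\in A^{n-\ell}$.

Otherwise, $p\nmid\binom u{vay}$ for some letter $a$ and some word $y$. Since $(u,va)$ does not satisfy $(\dagger)_j$, we can choose $|y|<j$. Lemma~\ref{lem:flex} with $N=n-\ell$ provides the required square.
\end{proof}

\begin{lemma}\label{lem:lower}
Let $q$ be a power of $p$, let $t\ge1$ and set
$$\ell=\max\big(q(2t-1),\,n-qt+2\big)+pt.$$
If $\ell\le n$, then $d_h(U_n,\mathcal L)\ge b^{-\ell-2}$.
\end{lemma}

\begin{proof}
Set $N=q(2t-1)$, $s=q(t-1)+1+pt$ and $d=N-s=qt-1-pt$. Then $0\le n-\ell<d$. In \eqref{eq:words}, choose $g_{qi}\in\{0,\ldots,p-1\}$ congruent to $r(-1)^i\binom{2t-1}i$ for $0\le i<t$, and let the other $g_i$ be zero. The word $u$ has fewer than $pt$ ones, so $u,v\in L_\ell$. Modulo $p$, the polynomials
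$$\sum_ig_i(1+X)^{N-i}\qquad\text{and}\qquad r\big((1+X)^q-1\big)^{2t-1}=rX^N$$
differ by a polynomial of degree at most $q(t-1)<s$. By \eqref{eq:values}, $\binom u{vz}$ is thus congruent to $r$ if $z=0^d$, and to $0$ otherwise.

Since $n-\ell<d$, formula \eqref{eq:prod} shows that $Q_\ell(u,v)$ contains no black square of level $n$. Its left neighbor is $Q_\ell(u,v^-)$, where $v^-$ consists of $s$ letters $b-1$. It contains no black square either, because $v^-$ is not a subsequence of $u$.

However, $\binom{u010^d}{v0^d01}\equiv r\binom{010^d}{01}=r$ by \eqref{eq:prod}. Hence $\mathcal L$ contains the point
$$\xi_\ell(u,v)+b^{-\ell}(b^{-d-2},b^{-2}).$$
The open ball of radius $b^{-\ell-2}$ around this point lies in the interior of $Q_\ell(u,v^-)\cup Q_\ell(u,v)$. So it does not meet $U_n$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $b\ge2$, let $m=p$ be a prime and let $1\le r<p$. Define $\gamma_n$ by
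$$d_h(U_n,\mathcal L)=b^{-\lambda_p(n)-\gamma_n}.$$
There is a constant $K$ such that the following holds.
\begin{enumerate}
\item If $p=2$, then $|\gamma_n|\le K$ for all large $n$.
\item If $p$ is odd, then $-K\le\gamma_n\le K\sqrt n$ for all large $n$. Both bounds are optimal: $\gamma_n$ is bounded along $n=2p^k$, and $\limsup\gamma_n/\sqrt n>0$.
\end{enumerate}
In particular, $d_h(U_n,\mathcal L)=O(b^{-n/2})$, and this order is attained infinitely often.
\end{theorem}

\begin{proof}
Let $n$ be large. Choose $j\in J_p$ with $\lambda_p(n)=\min(2j,n-j)$ and set $\ell=\lambda_p(n)-p^2-p$. Then $\ell<2j$ and $n\ge\ell+j+p^2+p$. By Corollary~\ref{cor:gap} and Lemma~\ref{lem:upper}, $\gamma_n$ is bounded below.

Next, take $q,t$ as in Lemma~\ref{lem:lambda}. We apply Lemma~\ref{lem:lower}. In each case below, its assumption $\ell\le n$ holds because $\lambda_p(n)\le2n/3$. If $p=2$, then $t=1$ and $\ell\le\lambda_2(n)+4$, which proves (1). If $p$ is odd and $q\ge\sqrt n$, then $t\le\sqrt n$ and $\ell\le\lambda_p(n)+O(\sqrt n)$. If $q<\sqrt n$, let $q'$ be the least power of $p$ with $q'\ge\sqrt n$, and let $t'=\lceil qt/q'\rceil$. Then
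$$t'=O(\sqrt n),\qquad q't'\ge qt,\qquad q'(2t'-1)\le q(2t-1)+q+q'.$$
So the pair $(q',t')$ again gives $\ell\le\lambda_p(n)+O(\sqrt n)$. This proves the bounds in (2).

If $n=2p^k$, the pair $(p^k,1)$ gives $\ell=n/2+p+2$. Since $\lambda_p(n)\ge(n-1)/2$ for all $n\ge3$, the sequence $\gamma_n$ is bounded along these integers, and the last sentence of the theorem follows.

Finally, let $p$ be odd and take $\rho,j$ as in Lemma~\ref{lem:odd}. Set $n=3j+\rho$ and $\ell=2j+\rho-p^2-p$. Lemmas~\ref{lem:odd} and~\ref{lem:upper} give $d_h(U_n,\mathcal L)\le\sqrt2\,b^{-\ell}$. Since $\lambda_p(n)\le2n/3=2j+2\rho/3$, we get $\gamma_n\ge\rho/3-O(1)$. As $n\sim\frac32p^3\rho^2$ when $\rho\to\infty$, the proof is complete.
\end{proof}

\section{Extension to composite moduli}\label{sec:6}

We now let $m\ge2$ and $1\le r<m$ be arbitrary. A pumping argument takes the place of Section~\ref{sec:4}.

\begin{lemma}\label{lem:pump}
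If $Q_\ell(u,v)$, with $u,v\ne\varepsilon$, contains a black square, then it contains one of level $O(\ell^{\omega(m)+2})$.
\end{lemma}

\begin{proof}
Let $(U,V)=(uw,vz)$ give such a square of least level. Set $k=|u|-|v|$, and let $P=P_k$ be as in Lemma~\ref{lem:pad}. The occurrences of $V$ in $U$ correspond to the sequences $0=d_0\le d_1\le\cdots\le d_{|V|}\le k$ such that $V[i]=U[i+d_i]$ for all $i\ge1$, where brackets denote letters. They all lie between the leftmost occurrence $(d_i^-)$ and the rightmost occurrence $(d_i^+)$, which are obtained greedily. So $\binom UV$ is the sum of the entries of a product $B_1\cdots B_{|V|}$. Here $B_i$ is indexed by $[d^-_{i-1},d^+_{i-1}]\times[d^-_i,d^+_i]$, and its entry $(d,d')$ is $1$ if $d\le d'$ and $V[i]=U[i+d']$, and $0$ otherwise.

The indices $i>|u|$ split into at most $2k+1$ intervals on which $d_i^-$ and $d_i^+$ are both constant. It is enough to show that each of them has at most $k(k+1+P)+2$ elements. Let $[i_0,i_1]$ be a longer one, with values $d^-$ and $d^+$, and let $\pi=d^+-d^-$. If $\pi>0$, the factor of $U$ on $[i_0+d^-,i_1+d^+]$ has period $\pi$. Set $D=\pi P$ in that case, and $D=1$ if $\pi=0$.

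Delete the positions in $I=(i_0,i_0+D]$ from $V$ and those in $I+d^-$ from $U$. Deleting $I+d^+$ from $U$ would give the same word. So both greedy sequences just lose their terms indexed by $I$, and the product just loses the factors $B_i$ with $i\in I$.

If $\pi=0$, the deleted factor is the $1\times1$ identity matrix. If $\pi>0$, then $B_i$ has period $\pi$ on $(i_0,i_1]$, and the deletion replaces $B^{k+1+P}$ with $B^{k+1}$, where $B=B_{i_0+1}\cdots B_{i_0+\pi}$. The matrix $B$ is triangular, of size at most $k+1$, with diagonal entries in $\{0,1\}$. So $B^{k+1}(B-\mathrm{Id})^{k+1}=0$ and
$$B^{k+1+P}=B^{k+1}\sum_{i\le k}\binom Pi(B-\mathrm{Id})^i\equiv B^{k+1}\bmod m.$$
In both cases we obtain a black square of lower level in $Q_\ell(u,v)$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:composite}
For all $b,m\ge2$ and $1\le r<m$, the sequence $(U_n)_{n\ge0}$ converges to $\mathcal L$. More precisely, there are $c,c'>0$ such that the following holds for all large $n$.
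\begin{enumerate}
\item We have $d_h(U_n,\mathcal L)\le b^{-c\,n^{1/(\omega(m)+2)}}$.
\item If $m=m_1m_2$ with $m_1\nmid r$ and $\omega(m_2)\ge2$, then $d_h(U_n,\mathcal L)\ge b^{-c'n^{1/\omega(m_2)}}$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:pump} and~\ref{lem:pad}, the assumption of Lemma~\ref{lem:reduc} holds as soon as $n$ exceeds a suitable constant times $\ell^{\omega(m)+2}$. This proves (1).

For (2), let $K=\lceil(m(n+2))^{1/\omega(m_2)}\rceil$. Write $m_2=\prod p^{e_p}$ with $e_p\ge1$, and let $q_p$ be the largest power of $p$ not exceeding $K$. Then $\prod q_p\ge n+2$. By the Chinese remainder theorem, there are integers $h_0,\ldots,h_{K-1}$ such that
$$\sum_kh_kX^k\equiv X^{q_p-1}-1\bmod p^{e_p}\quad\text{for every }p\mid m_2.$$
In \eqref{eq:words}, take $s=(m+1)K+2$, $N=s+K-1$, $g_{s-2}=1$, and $g_i=0$ for the other $i\ge K$. The number $\binom{N-i}{s+k}$ equals $1$ if $i+k=K-1$ and $0$ if $i+k\ge K$. So, by \eqref{eq:values}, we can successively choose $g_0,\ldots,g_{K-1}\in\{1,\ldots,m\}$ such that
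$$\sum_k\binom u{v0^k}X^k\equiv r+m_1\sum_kh_kX^k\bmod m.$$
Set $\ell=|u|=O(K)$, so that $\ell\le n$ for large $n$.

For $|w|=|z|$, we have $\binom{uw}{vz}\equiv r\binom wz\bmod m_1$. So a black square in $Q_\ell(u,v)$ requires $w=z$. Write $z=0^ix$, where $x$ does not start with $0$. By \eqref{eq:zero}, the square associated with $(uz,vz)$ is black if and only if
$$\binom i{q_p-1}\equiv1\bmod p^{e_p}\quad\text{for every }p\mid m_2.$$
This holds when $i\equiv q_p-1$ modulo a large enough power of $p$, for each $p$. Taking $x=\varepsilon$, we get $\xi_\ell(u,v)\in\mathcal L$. On the other hand, by Lucas' theorem, the condition forces every $q_p$ to divide $i+1$, so that $i>n$. Hence $Q_\ell(u,v)$ contains no black square of level $n$.

Let $u^-$ and $v^-$ be the expansions of $\val(u)-1$ and $\val(v)-1$. Since $u$ ends with $10^{K+1}$, the word $u^-$ has only $s-1$ zeroes. Both $u$ and $u^-$ have fewer than $s$ non-zero letters. Thus $\binom{u^-}v=\binom u{v^-}=\binom{u^-}{v^-}=0$, and the three other squares of level $\ell$ around $\xi_\ell(u,v)$ contain no black square. This point of $\mathcal L$ is therefore at distance at least $b^{-\ell}$ from $U_n$.
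\end{proof}

\begin{remark}
For $r=1$, part (2) applies unless $m$ is a prime power or a product of two distinct primes. So the exponential speed of Theorem~\ref{thm:main} does not extend to all moduli. We have not determined the exact speed for composite $m$. In particular, we do not know whether it is exponential for all the moduli left out by (2).
\end{remark}

\begin{thebibliography}{9}
\bibitem{vonH} F. von Haeseler, H.-O. Peitgen, G. Skordev, Pascal's triangle, dynamical systems and attractors, \emph{Ergodic Theory Dynam. Systems} 12 (1992), 479--486.
\bibitem{LRS} J. Leroy, M. Rigo, M. Stipulanti, Generalized Pascal triangle for binomial coefficients of words, \emph{Adv. in Appl. Math.} 80 (2016), 24--47; arXiv:1705.08270.
\bibitem{Lot} M. Lothaire, \emph{Combinatorics on Words}, Cambridge University Press, 1997.
\bibitem{Mon} P. Monsky, Mason's theorem and syzygy gaps, \emph{J. Algebra} 303 (2006), 373--381.
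\bibitem{Sti} M. Stipulanti, Convergence of Pascal-like triangles in Parry--Bertrand numeration systems, \emph{Theoret. Comput. Sci.} 758 (2019), 42--60; arXiv:1801.03287.
\end{thebibliography}

\end{document}
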